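\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Chaotic and homoclinic solutions of a Nagumo-type equation without small parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Nagumo-type equation
$$
\epsilon^2u''+u(1-u)(u-a(s))=0
$$
with a periodic weight $0<a<1$. For a step function $a$ we prove that the equation is chaotic for \emph{every} $\epsilon>0$, unless $a$ is constant: its Poincar\'e map has positive topological entropy, and there are infinitely many subharmonic and homoclinic solutions with values in $(0,1)$. Nothing is assumed about the heights or the lengths of the steps. The same conclusion holds for all $\epsilon$ when $a$ is a generic continuous weight, and for small $\epsilon$ when $a$ is any non-constant piecewise continuous weight. The proof combines a count of intersections between solutions, the continuation of invariant manifolds through the poles of elliptic functions, and the Stretching Along Paths method.
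\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 34C25; 34C28; 34C37; 34M05; 37B40.}

\section{Introduction}

This paper is concerned with the Nagumo-type equation
\begin{equation}\label{nagumo}
\epsilon^2u''+u(1-u)(u-a(s))=0,
\end{equation}
where $\epsilon>0$ and the weight $a$ is periodic, with values in $(0,1)$. The constants $0$ and $1$ are solutions of saddle type. The solutions lying between them on the whole line are the steady states of a bistable reaction-diffusion model in a periodic habitat. For constant $a$ the equation is integrable, and we ask how much inhomogeneity is needed to make it chaotic.
\medbreak
The known answers belong to the singular limit $\epsilon\to0^+$. Angenent, Mallet-Paret and Peletier \cite{AMP} described the stable solutions with transition layers. Ai, Chen and Hastings \cite{ACH} constructed general patterns of layers and spikes for smooth weights; see also \cite{FMT,GKMO} for chaos in slowly varying systems. Boscaggin, Dambrosio and Papini \cite{BDP}, whose work is our starting point, took a step function switching between two values $a_-<1/2<a_+$. They obtained chaotic, homoclinic and heteroclinic solutions for $\epsilon$ below an explicit threshold.
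\medbreak
Our main result is that, for a periodic step function, neither the smallness of $\epsilon$ nor the crossing of the value $1/2$ is needed for chaos. \emph{Equation \eqref{nagumo} is chaotic for every $\epsilon>0$ as soon as the step function $a$ is not constant} (Theorem \ref{step}). Here chaos means symbolic dynamics on two symbols, realized by solutions in $(0,1)$, together with infinitely many subharmonic and homoclinic solutions. We prove this for the more general equation
\begin{equation}\label{general}
x''=g(t,x):=q(t)\,x(x-1)(x-a(t)),
\end{equation}
with $q>0$ and $a$ periodic step functions, which also contains the Allen--Cahn equation ($a\equiv1/2$). We then turn to weights which are not step functions. Every non-constant piecewise continuous weight gives chaos for small $\epsilon$, with no smoothness or non-degeneracy assumption (Theorem \ref{small}). A generic continuous weight gives chaos for all $\epsilon>0$ at once (Theorem \ref{generic}).

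Chaos for equations with stepwise coefficients has been studied extensively by means of linked twist maps and related configurations; see \cite{MRZ,PZ17,PPZ,SZ,ZZ} and the recent paper \cite{CY}. These results require long switching times or large coefficients, since each autonomous piece must have enough time to twist the phase plane. Variational methods need no large parameter, but they assume that the basic homoclinic or heteroclinic solutions do not form a continuum \cite{RS,Se}. For \eqref{general} with step coefficients we prove that such continua never occur, except in the autonomous case.
\medbreak
The proof looks at the four branches of the stable and unstable manifolds of $0$ and $1$ which point into the strip $0<x<1$. If all of them leave the strip, a parity argument gives a topological crossing. As in \cite{BW}, a crossing yields a horseshoe, which we obtain by the Stretching Along Paths (SAP) method \cite{PZ04a,PZ04b}. So the problem is to exclude a branch which is trapped in the strip.

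Our scheme is to show that such a branch is asymptotic to periodic solutions, and then to rule this out by complex analysis. Oliveira \cite{Ol} follows this scheme for the standard map. He uses prime ends, in the spirit of Mather \cite{Ma}, and Ushiki's theorem \cite{Us} that automorphisms of $\CC^2$ have no saddle connections. Neither tool applies here. The prime end argument requires non-degenerate fixed points, and we have no control on the periodic solutions of \eqref{general}. We replace it by an elementary fact: two solutions on a trapped branch meet at most once. Ushiki's theorem fails because complex solutions blow up, and indeed its conclusion is false for constant coefficients. We continue the branch through the poles, which leaves only countably many singularities, and we show that each switching turns a pole into an accumulation point of new poles. This is incompatible with a connection.
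\medbreak
Section \ref{sec2} collects real and complex facts on the autonomous equation. Section \ref{sec3} contains the topological part of the argument, which is valid for measurable coefficients. Section \ref{sec4} excludes trapped branches for step coefficients. The main results are stated and proved in Section \ref{sec5}, and the Appendix recalls the SAP method.

\section{The autonomous case}\label{sec2}

Throughout this section $q>0$ and $a\in(0,1)$ are constants. We set
$$
W(x)=q\Big(\frac{x^4}{4}-\frac{1+a}{3}x^3+\frac a2x^2\Big),
$$
so that the equation reads $x''=W'(x)$ and the energy $x'^2-2W(x)$ is constant along solutions. We write $y=x'$.

We first recall the real phase portrait, for $q=1$. Note that $W=x^2(1-x)^2/4$ when $a=1/2$, and that $\partial_aW>0$ for $0<x\le1$.
\begin{itemize}
\item[-] If $a>1/2$, the positive solution issuing from $0$ at $t=-\infty$ crosses $x=1$.
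\item[-] If $a<1/2$, this solution is homoclinic to $0$. Its orbit, together with the origin, bounds an open region $D_a$, filled by the centre $(a,0)$ and by closed orbits. The solutions which stay in $[0,1]$ are those with data in $\overline{D_a}\cup\{(1,0)\}$. The area $|D_a|$ is strictly increasing in $a$.
\end{itemize}

We now pass to complex time and complex data. Let $Q(x,\zeta)$ be a quartic polynomial in $x$, depending holomorphically on a parameter $\zeta$, whose leading coefficient is a non-zero constant. Consider the system
\begin{equation}\label{quartic}
x''=\tfrac12\partial_xQ(x,\zeta),\qquad x'^2=Q(x,\zeta).
\end{equation}
The function $1/x$ solves a system of the same form, with $Q$ replaced by $x^4Q(1/x,\zeta)$. In one of these two charts of the Riemann sphere $\widehat\CC$ the position has modulus at most $1$, and then the velocity is bounded too. Hence local solutions exist on time discs of locally uniform radius, and the monodromy theorem gives the following classical facts.
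\begin{itemize}
\item[-] If the initial data are holomorphic in $\zeta$ in one of the two charts, the solution is a holomorphic map of $(t,\zeta)$, $t\in\CC$, into $\widehat\CC$.
\item[-] Its poles in $t$ are simple. At a pole, $(1/x)'$ is a square root of the leading coefficient of $Q$.
\item[-] If $Q(\cdot,\zeta)$ has simple zeros, the solution is a non-constant elliptic function of $t$.
\end{itemize}
In particular, all solutions of $x''=W'(x)$ are meromorphic on $\CC$. The next lemma is the source of non-integrability: when the energy is large, the poles are very close to one another.

\begin{lemma}\label{poles}
Let $x_0(c),y_0(c)$ be meromorphic near $c_*\in\CC$, and assume that $e(c)=y_0(c)^2-2W(x_0(c))$ has a pole at $c_*$. Then, for every $\tau>0$, there is a sequence $c_n\to c_*$, $c_n\ne c_*$, such that the solution of $x''=W'(x)$ with initial data $(x_0(c_n),y_0(c_n))$ has a pole at time $\tau$.
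\end{lemma}

\begin{proof}
Put $c=c_*+\zeta^4$. There is a holomorphic function $\rho(\zeta)$ with $\rho(0)=0$ and $\rho^4e=1$. If $x(t,\zeta)$ is the solution with data $(x_0(c),y_0(c))$, then $X(\theta,\zeta)=\rho\,x(\rho\theta,\zeta)$ solves \eqref{quartic} with
$$
Q(X,\zeta)=1+2\rho^4W(X/\rho),\qquad Q(X,0)=1+\tfrac q2X^4 .
$$
The initial data of $X$ are meromorphic in $\zeta$. One of $X(0,\zeta)$ and $1/X(0,\zeta)$ is holomorphic at $\zeta=0$, and by the energy relation so is the corresponding velocity. Therefore $X$ extends to $\zeta=0$, where it is a non-constant elliptic function.

Choose two poles of $X(\cdot,0)$ which differ by a non-zero period. By the implicit function theorem they continue to poles $\theta_1(\zeta),\theta_2(\zeta)$ of $X(\cdot,\zeta)$. By continuity, $(1/X)'$ takes the same value at both. So $\omega=\theta_2-\theta_1$ is a period of $X(\cdot,\zeta)$, and $x(\cdot,\zeta)$ has poles at $\rho(\theta_1+n\omega)$ for all $n\in\ZZ$. The function $(\tau/\rho-\theta_1)/\omega$ has a pole at $\zeta=0$. It therefore takes every large integer value $n$ at some point $\zeta_n\neq0$, with $\zeta_n\to0$.
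\end{proof}

\section{Topological lemmas}\label{sec3}

In this section $q$ and $a$ are measurable and periodic, with
\begin{equation}\label{bounds}
0<\underline q\le q(t)\le\overline q,\qquad 0<\underline a\le a(t)\le\overline a<1 .
\end{equation}
We normalize the period to $1$, although its value plays no role. We multiply $g$ by a smooth positive function of $x$, equal to $1$ on $[-1,2]$ and to $|x|^{-3}$ for large $|x|$. This does not affect the solutions with values in $[0,1]$, and it makes all solutions global.

We identify a solution with its data $(x(0),x'(0))$. The Poincar\'e map $P$ is an area-preserving diffeomorphism of $\RR^2$. It is real-analytic near any solution which stays in $[0,1]$ for $0\le t\le1$.

\subsection{Stable and unstable manifolds}

Consider the incoming and outgoing quadrants
\begin{align*}
\mathcal Q_0^{\rm in}&=\{x<0,\ y>0\},&\mathcal Q_1^{\rm in}&=\{x>1,\ y<0\},\\
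\mathcal Q_0^{\rm out}&=\{x<0,\ y<0\},&\mathcal Q_1^{\rm out}&=\{x>1,\ y>0\}.
\end{align*}
Since $g<0$ for $x<0$ and $g>0$ for $x>1$, the set $\{t:0<x(t)<1\}$ is an interval for every solution. If this interval has a finite left endpoint, the solution crosses a line $x=k$, $k\in\{0,1\}$, transversally at that time, and it lies in $\mathcal Q_k^{\rm in}$ at all earlier times. We then say that it \emph{enters through $k$}. The expression \emph{exits through $k$} is defined in the same way, with the right endpoint and $\mathcal Q_k^{\rm out}$. A bounded solution other than $0$ and $1$ takes all its values in $(0,1)$.

\begin{lemma}\label{null}
The solutions which enter but do not exit, or exit but do not enter, form a set of measure zero.
\end{lemma}

\begin{proof}
Let $F$ be the set of solutions which enter at a time in $[0,1)$ and never exit. The sets $P^n(F)$, $n\in\ZZ$, are disjoint, have the same area, and cover the first class. For $n\ge1$ they lie in a fixed bounded set, because a solution with values in $[0,1]$ on a unit interval has bounded derivative there. So $F$ has measure zero. The second class is treated by reversing time.
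\end{proof}

The linearized equations at $0$ and $1$ are $v''=qa\,v$ and $v''=q(1-a)v$. Their monodromy matrices have positive entries. Hence $e_i=(i,0)$ is a hyperbolic fixed point of $P$, with eigenvalues $\mu_i>1>1/\mu_i$. Its unstable direction has positive slope and its stable direction has negative slope. We denote by $L_i^u$ and $L_i^s$ the branches of its unstable and stable manifolds which start into the strip $0<x<1$. An unstable (stable) branch \emph{reaches $k$} if one of its solutions exits (enters) through $k$. A branch is \emph{trapped} if it reaches neither $0$ nor $1$.

The changes of variables $t\mapsto-t$ and $x\mapsto1-x$ preserve the form of \eqref{general} and permute the four branches, so we can concentrate on $L_0^u$. Write $\mu=\mu_0$. The unstable manifold of $e_0$ is parametrized by an injective immersion $\gamma:\RR\to\RR^2$, which extends holomorphically near $0$, with
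$$
\gamma(0)=e_0,\qquad P(\gamma(c))=\gamma(\mu c),\qquad L_0^u=\gamma((0,\infty)).
$$
Let $U(t,c)$ be the solution with data $\gamma(c)$. Then $U(t+1,c)=U(t,\mu c)$. Put $\delta=\underline a/5$, and note that $\partial_xg>0$ for $0\le x\le\delta$.

\begin{lemma}\label{stability}
For every $\tau\in\RR$ there is exactly one solution $X_\tau$ such that $X_\tau(\tau)=\delta$ and $0\le X_\tau\le\delta$ on $(-\infty,\tau]$. These solutions are precisely those of $L^u_0$. If a sequence of periodic coefficients satisfying \eqref{bounds} converges in $L^1_{\rm loc}$ to $(q,a)$, then the corresponding solutions $X_\tau$ converge in $C^1_{\rm loc}$.
\end{lemma}

\begin{proof}
For $c>0$, the function $U(\cdot,c)$ is positive, increasing and convex until the first time $\tau(c)$ at which it equals $\delta$. The function $\tau(c)$ is continuous and $\tau(\mu c)=\tau(c)-1$, so it takes all real values. If two solutions have the stated properties, the modulus of their difference is convex and bounded on $(-\infty,\tau]$ and vanishes at $\tau$. Hence it is zero. The last assertion follows from compactness and this uniqueness.
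\end{proof}

In particular, the property that a given branch reaches $k$ is stable under small $L^1$ perturbations of the coefficients within the bounds \eqref{bounds}.

\subsection{Trapped branches}

We say that a solution $z$ \emph{dips below} a solution $x$ if $z-x$ is positive, negative and positive at three increasing times. We shall often use that the difference of two distinct solutions has only simple zeros.

\begin{lemma}\label{dip}
Assume that $L_0^u$ is trapped. A solution which both enters and exits cannot dip below a solution of $L_0^u$. Consequently, almost every solution which dips below a solution of $L^u_0$ stays in $(0,1)$ for all times.
\end{lemma}

\begin{proof}
Let $z$ enter at time $t_1$ and exit at time $t_2$. Since $0<U(\cdot,c)<1$, the zeros of $z-U(\cdot,c)$ lie in $(t_1,t_2)$. They are simple, so their number does not depend on $c>0$. As $c\to0^+$ we have $U(\cdot,c)\to0$ in $C^1([t_1,t_2])$. Thus the number is at most two, and it equals two only if $z(t_1)=z(t_2)=0$. In that case $z-U(\cdot,c)$ is negative on $(-\infty,t_1]$, and dipping would require three zeros. The second assertion follows from Lemma \ref{null}.
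\end{proof}

\begin{proposition}\label{trapped}
Assume that $L_0^u$ is trapped. Then two distinct solutions of $L^u_0$ meet at most once. For every $c>0$, the orbit $P^n(\gamma(c))$ converges to a fixed point $z_*$ of $P$, and its first component is eventually strictly monotone. The matrix $DP(z_*)$ has positive eigenvalues, and its upper right entry is not zero.
\end{proposition}

\begin{proof}
If two solutions of $L_0^u$ meet twice, then one of them, say $x$, dips below the other. So do all solutions close to $x$. Choose $t_0$ such that $x\le\delta$ on $(-\infty,t_0]$, and let $z$ be the solution with
$$
z(t_0)=x(t_0),\qquad z'(t_0)=x'(t_0)+\eta,
$$
where $\eta>0$ is small. Going backward from $t_0$, the function $x-z$ is positive and convex as long as $z\ge0$, so it is at least $\eta(t_0-t)$. Hence $z$ enters through $0$. Entering is an open condition, so we have found an open set of solutions which enter and dip below a solution of $L^u_0$. This contradicts Lemma \ref{dip}.

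In particular $U(t+1,c)-U(t,c)=U(t,\mu c)-U(t,c)$ has a constant strict sign for large $t$. As in Massera's convergence argument \cite{Mas}, it follows that $U(t+n,c)$ is eventually strictly monotone in $n$ and converges in $C^1_{\rm loc}$ to a $1$-periodic solution $\phi(t)$. Let $z_*=(\phi(0),\phi'(0))$. The functions
$$
v_n(t)=\frac{U(t+n,c)-\phi(t)}{U(n,c)-\phi(0)}
$$
are positive on intervals which exhaust $\RR$, and $v_n(0)=1$. They solve linear equations whose coefficients converge to $\partial_xg(t,\phi(t))$. Positivity on both sides of $0$ bounds $v_n'(0)$. So a subsequence converges to a positive solution on $\RR$ of
$$
v''=\partial_xg(t,\phi(t))\,v .
$$
The positive solutions with $v(0)=1$ form a compact segment, which $v\mapsto v(\cdot+1)/v(1)$ maps into itself. A fixed point of this map is a positive solution $v$ with $v(t+1)=v(1)v(t)$. Thus the eigenvalues of $DP(z_*)$ are $v(1)$ and $1/v(1)$. The upper right entry is $v(1)\int_0^1v^{-2}>0$.
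\end{proof}

\subsection{Stretching properties}

For $i,j\in\{0,1\}$ we write $i\to j$ if $L_i^u$ and $L_j^s$ have a \emph{topological crossing}. By this we mean that they contain two arcs with a single common point, at which the first arc passes from one side of the second to the other.

\begin{lemma}\label{crossing}
Assume that none of the four branches is trapped.
\begin{itemize}
\item[1.] If $L_i^u$ or $L_i^s$ reaches $i$, then $i\to i$.
\item[2.] If $j=1-i$, $L_i^u$ reaches $j$ and $L_j^s$ reaches $i$, then $i\to j$.
\item[3.] If $\int_0^1q(a-1/2)<0$, then $0\to0$. If this integral is positive, then $1\to1$.
\end{itemize}
In particular, we have $0\to0$, or $1\to1$, or both $0\to1$ and $1\to0$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\tilde\gamma$ be linearizing parametrizations of the unstable manifold of $e_i$ and of the stable manifold of $e_j$, with positive parameters corresponding to $L_i^u$ and $L_j^s$. We first show that two compact arcs of these curves have finitely many common points.

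Otherwise the common points accumulate. The limit is not an equilibrium, since there the two manifolds are transversal. So it is a solution with values in $(0,1)$, near which both curves are analytic. Hence $\gamma(c)=\tilde\gamma(d(c))$ on a maximal open interval $J\subset(0,\infty)$, with $d$ continuous and monotone. Suppose that $J$ has an endpoint $c_1\in(0,\infty)$. If $d(c)$ tended to $0$ or to $\infty$ as $c\to c_1$, then $\gamma(c_1)$ would be a fixed point of $P$, which is false. A finite positive limit allows us to enlarge $J$, by analyticity. So $J=(0,\infty)$ and $L_i^u$ is trapped, against the assumption.

Now take an arc of $\gamma$ which starts in $\mathcal Q_i^{\rm out}$ just outside the strip, passes through $e_i$, and follows $L_i^u$ to a point of an outgoing quadrant. In the same way, take an arc of $\tilde\gamma$ from $\mathcal Q_j^{\rm in}$, through $e_j$, to a point of an incoming quadrant. The first arc avoids the incoming quadrants and the second avoids the outgoing ones. We can therefore prolong both arcs to infinity by diagonal rays inside the quadrants, without creating new common points.

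At infinity the incoming and outgoing quadrants alternate. Hence the number of topological crossings is odd exactly when each arc has its endpoints in two different quadrants. In case 2 the arcs can be chosen so that this number is odd. In case 1 they can be chosen so that it is even; since $e_i$ is one crossing, there is another. This proves 1 and 2.

For 3, by symmetry and by 1, it suffices to show that $L^u_0$ reaches $0$ when the integral is negative. Let $W(t,x)=\int_0^xg(t,\xi)\,d\xi$. This function is bounded below, and $W(t,1)=q(a-1/2)/6$. For a large integer $N$, the minimum of $\int_0^N(x'^2/2+W(t,x))\,dt$ on $H^1_0(0,N)$ is negative. A minimizer $z$ is then a solution which enters through $0$ at time $0$ and exits through $0$ at time $N$.

If $L_0^u$ does not reach $0$, then $U(\cdot,c)>0$ for all $c>0$. So the number of zeros of $z-U(\cdot,c)$ in $[0,N]$ does not depend on $c$. It is positive for small $c$. But $L_0^u$ must reach $1$, so there is $c$ with $U(\cdot,c)>1$ on $[0,N]$, and for this $c$ the number is zero. This is a contradiction.

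Finally, if the hypothesis of 1 fails for both values of $i$, then the hypothesis of 2 holds for both.
\end{proof}

By the Hartman--Grobman theorem, there are continuous coordinates $(\xi,\eta)\in[-1,1]^2$ on a small neighbourhood of $e_i$ such that $P(\xi,\eta)=(\mu_i\xi,\eta/\mu_i)$ whenever $|\mu_i\xi|\le1$. For $0<\rho<1$ and an integer $N\ge1$, set
$$
\mathcal R_i=\{|\xi|\le1,\ |\eta|\le\rho\},\qquad \mathcal K_i=\mathcal R_i\cap\{|\xi|\le\mu_i^{-N}\}.
$$
We orient $\mathcal R_i$ by its sides $\xi=\pm1$; see the Appendix for the terminology. Clearly $(\mathcal K_i,P^N)$ stretches $\mathcal R_i$ to itself.

\begin{proposition}\label{stretch}
Assume that $i\to j$. If $\rho$ is small enough and then $N$ is large enough, there is a compact set $\mathcal K_{ij}\subset\mathcal R_i\setminus\mathcal K_i$ such that $(\mathcal K_{ij},P^N)$ stretches $\mathcal R_i$ to $\mathcal R_j$.
\end{proposition}

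\begin{proof}
Iterating the crossing backward and forward, we find an integer $k$ and a compact interval $I\subset(-1,1)\setminus\{0\}$ with the following property. The map $P^k$ sends the segment $I\times\{0\}$ of the $i$-th square into the interior of the $j$-th square, and the two endpoints go to opposite sides of $\{\xi=0\}$. For small $\rho$ the same is true of the box $\mathcal B=I\times[-\rho,\rho]$ and of its two vertical sides. Let
$$
\mathcal K_{ij}=\{z\in\mathcal B:\ |\xi(P^kz)|\le\mu_j^{k-N}\}.
$$
A path crossing $\mathcal R_i$ has a sub-path joining the vertical sides of $\mathcal B$ inside $\mathcal B$. For large $N$, the image of this sub-path under $P^k$ crosses the strip $|\xi|\le\mu_j^{k-N}$. The map $P^{N-k}$ is linear on this strip and sends it across $\mathcal R_j$, provided that $\mu_j^{k-N}\le\rho$. For large $N$ we also have $\mathcal B\cap\mathcal K_i=\emptyset$.
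\end{proof}

\section{Analytic lemmas}\label{sec4}

\subsection{Complex stable curves}

Let $z_*$ be a fixed point given by Proposition \ref{trapped}. Solving \eqref{general} with complex data, we extend $P$ holomorphically to a neighbourhood of $z_*$ in $\CC^2$. Call a real orbit \emph{monotone} if it converges to $z_*$ and its first component is eventually strictly monotone. At least one such orbit exists.

We need complex curves containing the monotone orbits, also when $z_*$ is degenerate. In that case they are parabolic curves in the sense of \'Ecalle and Hakim \cite{Ha}. We give a direct construction, because we must also show that the real orbits lie on them.

\begin{lemma}\label{curve}
The fixed point $z_*$ is isolated, and every monotone orbit ends up in one of at most two curves $\sigma(S)$ of the following kind. The map $\sigma:S\to\CC^2$ is holomorphic and injective, with values in a small neighbourhood of $z_*$. There is a holomorphic map $f:S\to S$ with $P\circ\sigma=\sigma\circ f$, and one of the following holds:
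\begin{itemize}
\item[\rm(H)] $S$ is a disc centred at $0$, and $f(\zeta)=\nu\zeta$ with $0<\nu<1$;
\item[\rm(P)] $S=\{0<|\zeta|<r_0,\ |\arg\zeta|<\theta\}$, and $f(\zeta)/\zeta\to1$ as $\zeta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
If the eigenvalues of $DP(z_*)$ differ from $1$, the local stable manifold gives (H). Assume that they are both equal to $1$.

\emph{Step 1: coordinates.} Let $\xi$ be the first component of $z-z_*$, and let $\eta=\xi\circ P-\xi$. These are analytic local coordinates, since the upper right entry of $DP(z_*)$ is not zero. As $DP(z_*)$ has trace $2$ and determinant $1$,
$$
P(\xi,\eta)=(\xi+\eta,\ \eta+R(\xi,\eta)),\qquad R=O(|\xi|^2+|\eta|^2).
$$
Put $r(\xi)=R(\xi,0)$. The map preserves an analytic area form $\omega\,d\xi\wedge d\eta$. At $\eta=0$ this reads
$$
\omega(\xi,r(\xi))\,\big(1+\partial_\eta R(\xi,0)-r'(\xi)\big)=\omega(\xi,0),
$$
and therefore
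\begin{equation}\label{remainder}
R(\xi,\eta)=r(\xi)+\big(r'(\xi)+O(r(\xi))\big)\eta+O(\eta^2).
\end{equation}
Let $(\xi_n,\eta_n)$ be a monotone orbit. Changing the signs of both coordinates if necessary, we assume that $\xi_n\downarrow0$, so that $-\xi_n<\eta_n<0$. The two choices of sign account for the two curves.

If $r\equiv0$, then $\eta_{n+1}=\eta_n(1+O(|\eta_n|))$. Since $\sum|\eta_n|<\infty$, this prevents $\eta_n$ from tending to $0$. Hence $r(\xi)=\kappa\xi^k+O(\xi^{k+1})$ with $\kappa\ne0$ and $k\ge2$. In particular $z_*$ is an isolated fixed point.

\emph{Step 2: asymptotics of the orbit.} The numbers $u_n=|\eta_n|/\xi_n\in(0,1)$ satisfy
$$
u_{n+1}\ge\frac{u_n-C\xi_n}{1-u_n}.
$$
If $u_n\ge\lambda>0$ and $C\xi_n\le\lambda^2/4$, this gives $u_{n+1}\ge u_n+\lambda^2/2$, and the sequence would eventually exceed $1$. Hence $u_n\to0$. So $\xi_{n+1}/\xi_n\to1$ and, by \eqref{remainder},
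$$
R_n:=R(\xi_n,\eta_n)=\kappa\xi_n^k(1+o(1))+O(\eta_n^2).
$$
Summing the identities $\eta_j^2-\eta_{j+1}^2=R_j(\xi_j-\xi_{j+2})$ over $j\ge n$, we get
$$
\eta_n^2=\frac{2\kappa}{k+1}\,\xi_n^{k+1}(1+o(1))+O\Big(\xi_n\sup_{j\ge n}\eta_j^2\Big).
$$
Taking suprema shows that $\sup_{j\ge n}\eta_j^2=O(\xi_n^{k+1})$, so the last term is negligible. Thus $\kappa>0$ and
\begin{equation}\label{asympt}
\eta_n/\xi_n^{(k+1)/2}\to-b,\qquad b=\sqrt{2\kappa/(k+1)} .
\end{equation}

\emph{Step 3: the curve.} Put $\xi=\zeta^2$, $\eta=\zeta^{k+1}(w-b)$ and $\ell=\log\zeta$. By \eqref{remainder}, $R=\kappa\zeta^{2k}+O(\zeta^{2k+1})$. So $P$ becomes a map $(\zeta,w)\mapsto(\zeta_1,w_1)$ of the form
$$
\ell_1=\ell-\zeta^{k-1}A(\zeta,w),\qquad w_1=w+\zeta^{k-1}B(\zeta,w),
$$
where $A$ and $B$ are holomorphic near the origin and
$$
A(0,w)=\frac{b-w}{2},\qquad B(0,w)=\kappa-\frac{k+1}{2}(w-b)^2 .
$$
In particular $A(0,0)=b/2>0$, $B(0,0)=0$ and $\beta:=\partial_wB(0,0)>0$.

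Let $S$ be the sector in (P) with $\theta=\pi/(4(k-1))$ and $r_0=\rho^2$, and let $\mathcal D=S\times\{|w|\le\rho\}$. For small $\rho$, the following properties hold on $\mathcal D$.
\begin{itemize}
\item[(a)] We have $\zeta_1\in S$ and $|\zeta_1|\le|\zeta|\exp(-\frac b4|\zeta|^{k-1})$. Indeed $\operatorname{Re}(\zeta^{k-1}A)\ge\frac b4|\zeta|^{k-1}$, while $\operatorname{Im}(\zeta^{k-1}A)$ is small and has the sign of $\arg\zeta$ when $|\arg\zeta|\ge\theta/2$.
\item[(b)] If $|w|=\rho$, then $|w_1-w|<\rho<|w_1|$. Indeed, there $B/w=\beta+O(\rho)$.
\item[(c)] With a constant $C$ independent of $\rho$,
\begin{gather*}
|\partial_\ell\ell_1|\le1,\qquad|\partial_w\ell_1|\le C|\zeta|^{k-1},\\
|\partial_\ell w_1|\le C\rho|\zeta|^{k-1},\qquad\operatorname{Re}\partial_ww_1\ge1+\tfrac\beta2|\zeta|^{k-1}.
\end{gather*}
\end{itemize}
Let $\psi$ be holomorphic on $S$, with $|\psi|<\rho$. By (a), (b) and Rouch\'e's theorem, for each $\zeta\in S$ the equation $w_1=\psi(\zeta_1)$ has exactly one solution $w$ with $|w|<\rho$, and it is holomorphic in $\zeta$. Iterating this operation from $\psi=0$, we get holomorphic graphs whose first $n$ images lie in $\mathcal D$. By Montel's theorem a subsequence converges to a holomorphic function $\psi_\infty$. The forward orbits of the points of its graph stay in $\mathcal D$.

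No other orbit stays in $\mathcal D$. To see this, note that $\mathcal D$ is convex in the variables $(\ell,w)$. Take two points of $\mathcal D$ whose differences satisfy $|\Delta\ell|\le K|\Delta w|$, where $K=4C/\beta$. Let $m$ be the mean of $|\zeta|^{k-1}$ on the segment joining them. For small $\rho$, (c) gives
$$
|\Delta w_1|\ge(1+\tfrac\beta4m)|\Delta w|,\qquad|\Delta\ell_1|\le(K+Cm)|\Delta w|\le K|\Delta w_1| .
$$
Apply this to two orbits in $\mathcal D$ which start with the same $\zeta$. Then $|\Delta\ell_n|\le2K\rho$ for all $n$, so $m_n$ is comparable to $|\zeta_n|^{k-1}$. Moreover $\sum|\zeta_n|^{k-1}=\infty$, because $\zeta_n\to0$ by (a) while $|\ell_{n+1}-\ell_n|=O(|\zeta_n|^{k-1})$. Since $\Delta w_n$ is bounded, the two orbits coincide.

So the graph of $\psi_\infty$ is forward invariant, and by \eqref{asympt} it contains the tail of our monotone orbit. We obtain (P) by taking, in the coordinates $(\xi,\eta)$,
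$$
\sigma(\zeta)=\big(\zeta^2,\zeta^{k+1}(\psi_\infty(\zeta)-b)\big),\qquad f(\zeta)=\zeta_1(\zeta,\psi_\infty(\zeta)).\qedhere
$$
\end{proof}

\subsection{Continuation through the poles}

By a periodic \emph{step function} we mean a periodic function which is constant on each of finitely many intervals partitioning a period. Values at single points are disregarded. The following proposition is the core of the paper.

\begin{proposition}\label{escape}
Let $q>0$ and $0<a<1$ be $1$-periodic step functions, not both constant. Then none of the four branches is trapped.
\end{proposition}

\begin{proof}
By symmetry, it suffices to derive a contradiction from the assumption that $L_0^u$ is trapped. All the real solutions involved then stay in $[0,1]$, so we work with the polynomial equation \eqref{general}, without truncation.

Let $t_j$, $j\in\ZZ$, be the times at which the pair $(q,a)$ jumps, with $t_{j+p}=t_j+1$. After a translation, $t_0=0$. On $(t_{j-1},t_j)$ the equation is $x''=W_j'(x)$, and $W_j-W_{j+1}$ is a non-constant polynomial for every $j$.

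\emph{Step 1: the complex unstable curve.} Let $\Phi_j$ send data in $\CC^2$ at time $t_{j-1}$ to the data at time $t_j$ of the meromorphic solution of $x''=W'_j(x)$. Poles at intermediate times are allowed, so $\Phi_j$ is defined unless $t_j$ is a pole. It is holomorphic on an open set, and reversing time gives a holomorphic inverse.

Given $c\in\CC$, choose $n$ so large that $\gamma(\mu^{-n}c)$ lies on the complex local unstable manifold of $e_0$. Take this point as data at time $t_{-np}=-n$, and apply $\Phi_{-np+1},\Phi_{-np+2},\dots$ as long as possible. Let $G_j$ be the set of those $c$ for which this procedure arrives at time $t_j$, and let $\gamma_j(c)$ be the data obtained. This does not depend on the choice of $n$.

The sets $G_j$ are open, decrease with $j$ and contain $0$. Every bounded set lies in $G_j$ for $j$ negative enough. Each $\gamma_j:G_j\to\CC^2$ is an injective holomorphic immersion, $\gamma_0=\gamma$ on $(0,\infty)$, and
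\begin{equation}\label{scaling}
G_{j+p}=\mu^{-1}G_j,\qquad\gamma_{j+p}(c)=\gamma_j(\mu c).
\end{equation}
We claim that $\CC\setminus G_j$ is countable. It suffices to argue by induction on $j$ inside a disc centred at $0$. If the claim holds for $j-1$, the part of $G_{j-1}$ in the disc is connected. There $\gamma_j$ is meromorphic, by Section \ref{sec2} and because it is finite near $0$. Its poles, which form the set $G_{j-1}\setminus G_j$, are thus isolated. This proves the claim.

\emph{Step 2: poles reproduce.} Let $c_*\in G_{j-1}\setminus G_j$, and write $\gamma_j=(x,y)$. The function $x$ has a pole at $c_*$. On the other hand, $y^2-2W_j(x)$ is holomorphic at $c_*$, since it equals the energy of $\gamma_{j-1}$. Therefore the new energy
$$
y^2-2W_{j+1}(x)=\big(y^2-2W_j(x)\big)+2(W_j-W_{j+1})(x)
$$
has a pole at $c_*$. By Lemma \ref{poles}, $c_*$ is a limit of points of $G_j\setminus G_{j+1}$. By induction, $c_*$ lies in the closure of $G_{l-1}\setminus G_l$ for every $l\ge j$. In particular,
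\begin{equation}\label{unbounded}
\gamma_l\text{ is unbounded in every neighbourhood of }c_*,\text{ for every }l\ge j .
\end{equation}

\emph{Step 3: comparison with a stable curve.} By Proposition \ref{trapped} and Lemma \ref{curve}, every orbit of $L^u_0$ ends up in one of countably many curves, since isolated fixed points are countable. So one of these curves, say $\sigma(S)$, has uncountably many points in common with $\gamma_0(G_0)$.

Let $\Omega$ be the open set of points of $S$ near which $\sigma=\gamma_0\circ h$ for some holomorphic function $h$ with values in $G_0$. Since $\sigma$ and $\gamma_0$ are injective, $h$ is well defined and injective on $\Omega$. The identity theorem gives the following implication:
\begin{equation}\label{closed}
\begin{gathered}
\text{if }\sigma(\zeta_n)=\gamma_0(c_n),\quad(\zeta_n,c_n)\to(\zeta_\infty,c_\infty)\in S\times G_0,\quad\zeta_n\neq\zeta_\infty,\\
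\text{then }\zeta_\infty\in\Omega .
\end{gathered}
\end{equation}
An uncountable subset of $S\times G_0$ has an accumulation point in $S\times G_0$, so $\Omega\ne\emptyset$.

We extend $h$ to $S$ by the argument of the Rad\'o--Stout theorem \cite{St}. Fix $\zeta_0\in\Omega$, and put $c_0=h(\zeta_0)$ and $H=1/(h-c_0)$. As $h$ is open and injective, $H$ is bounded outside a neighbourhood of $\zeta_0$. By \eqref{closed}, the limit values of $H$ at the points of $S\cap\partial\Omega$ belong to the bounded countable set
$$
F=\{0\}\cup\{1/(c-c_0):c\notin G_0\}.
$$
Let $(w_n)_{n\ge1}$ be a sequence whose range is $F$. The function $V(w)=\sum2^{-n}\log|w-w_n|$ is subharmonic on $\CC$, finite for large $|w|$, and equal to $-\infty$ on $F$. Hence $V\circ H$, extended by $-\infty$ on $S\setminus\Omega$, is upper semicontinuous and subharmonic on the connected set $S\setminus\{\zeta_0\}$. It is finite near $\zeta_0$.

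Therefore $S\setminus\Omega$ is a relatively closed polar set. Such a set has empty interior and is removable for bounded holomorphic functions \cite[Sections 3.5 and 3.6]{Ra}. So $h$ extends to a meromorphic function on $S$. The extension is open, and it is injective on a dense open set, so it is injective.

Near $z_*$ we have $P=\Phi_p\circ\dots\circ\Phi_1$. Thus, by \eqref{scaling}, for $\zeta\in\Omega$ we get $\mu h(\zeta)\in G_0$ and $\gamma_0(\mu h(\zeta))=\sigma(f(\zeta))$. This gives
\begin{equation}\label{conj}
h(f(\zeta))=\mu\,h(\zeta)
\end{equation}
on the dense set $\Omega\cap f^{-1}(\Omega)$, and hence on all of $S$.

\emph{Step 4: case {\rm(P)} is impossible.} The function $h$ has at most one zero and one pole. So, for small $r>0$, the functions
$$
h_r(\lambda)=h(r+\lambda r\sin\theta)/h(r),\qquad|\lambda|<1,
$$
are holomorphic, univalent and zero-free, with $h_r(0)=1$. By Koebe's one-quarter and distortion theorems they are equicontinuous at $0$. Since $f(r)/r\to1$, we obtain $h(f(r))/h(r)\to1$ as $r\to0^+$. This contradicts \eqref{conj}.

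\emph{Step 5: case {\rm(H)} is impossible.} Now \eqref{conj} reads $h(\nu\zeta)=\mu h(\zeta)$. As $\nu<1<\mu$, the Laurent series of $h$ at $0$ consists of a single term, of negative degree. By injectivity, $h(\zeta)=\kappa/\zeta$ for some $\kappa\ne0$. Since $\Omega$ is dense,
$$
\gamma_0(c)=\sigma(\kappa/c)\quad\text{for all large }c\in G_0 .
$$
So $\gamma_0$ is bounded near infinity. It is not constant, so $G_0\ne\CC$ by Liouville's theorem. Thus there are $j$ and $c_*\in G_{j-1}\setminus G_j$, and $c_*\neq0$. For large $n$, the map $\gamma_{np}(c)=\gamma_0(\mu^nc)$ is bounded near $c_*$. This contradicts \eqref{unbounded}.
\end{proof}

\section{Main results}\label{sec5}

All periods are normalized to $1$. This is no restriction for \eqref{nagumo}, since rescaling $s$ only rescales $\epsilon$. We regard \eqref{nagumo} as the case $q\equiv\epsilon^{-2}$ of \eqref{general}.

\begin{Definition}\label{chaos}
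Equation \eqref{general} is \emph{chaotic at $i\in\{0,1\}$} if there are an integer $N\ge1$ and disjoint compact sets $\mathcal H_0\ni e_i$ and $\mathcal H_1$ with the following property. For every non-zero sequence $\omega\in\{0,1\}^\ZZ$ there is a solution $x:\RR\to(0,1)$ such that:
\begin{enumerate}
\item $(x(kN),x'(kN))\in\mathcal H_{\omega_k}$ for all $k\in\ZZ$;
\item $x$ is $\ell N$-periodic if $\omega$ is $\ell$-periodic;
\item $(x(t),x'(t))\to e_i$ as $t\to\pm\infty$ if only finitely many $\omega_k$ are non-zero.
\end{enumerate}
The equation is \emph{chaotic} if it is chaotic at $0$ or at $1$.
\end{Definition}

In this situation $P^N$, restricted to the compact set $\bigcap_kP^{-kN}(\mathcal H_0\cup\mathcal H_1)$, is semiconjugate to the Bernoulli shift on two symbols. So $P$ has positive topological entropy. There are also infinitely many subharmonic and infinitely many homoclinic solutions, even up to translations.

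The first theorem characterizes chaos for step coefficients.

\begin{Theorem}\label{step}
Let $q>0$ and $0<a<1$ be $1$-periodic step functions. Then \eqref{general} is chaotic if and only if $q$ and $a$ are not both constant. In that case it is chaotic at $0$ if $\int_0^1q(a-1/2)<0$, and at $1$ if this integral is positive.

In particular, if $a$ is a non-constant periodic step function, then \eqref{nagumo} is chaotic for every $\epsilon>0$.
\end{Theorem}

The other two theorems concern more general weights. Piecewise continuous means continuous except for finitely many jumps in each period.

\begin{Theorem}\label{small}
Let $a$ be $1$-periodic, piecewise continuous and non-constant, with values in a compact subset of $(0,1)$. Then there is $\epsilon^*>0$ such that \eqref{nagumo} is chaotic for all $\epsilon\in(0,\epsilon^*)$. If $a-1/2$ changes sign, then for small $\epsilon$ the equation is chaotic both at $0$ and at $1$, and it has heteroclinic solutions in both directions.
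\end{Theorem}

\begin{Theorem}\label{generic}
Let $\mathcal W$ be the space of continuous $1$-periodic functions with values in $(0,1)$, with the uniform topology. There is a dense $G_\delta$ subset of $\mathcal W$ such that, for every $a$ in it, \eqref{nagumo} is chaotic for every $\epsilon>0$.
\end{Theorem}

\subsection{Proof of the main results}

All three proofs rest on the following claim, for coefficients satisfying \eqref{bounds}: \emph{if $i\to i$, or if both $0\to1$ and $1\to0$, then the equation is chaotic at $i$.}

In the first case we apply Theorem \ref{sap} to $P^N$ on $\mathcal R_i$, with $\mathcal H_0=\mathcal K_i$ and with $\mathcal H_1=\mathcal K_{ii}$ given by Proposition \ref{stretch}. In the second case we put $j=1-i$ and apply it to $P^{2N}$, with
$$
\mathcal H_0=\mathcal K_i\cap P^{-N}(\mathcal K_i),\qquad\mathcal H_1=\mathcal K_{ij}\cap P^{-N}(\mathcal K_{ji}).
$$
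The solutions obtained are bounded and, for $\omega\neq0$, they differ from $0$ and $1$. So they take values in $(0,1)$. Property 3 holds because $P^N$ is linear and hyperbolic on $\mathcal K_i$ in the coordinates $(\xi,\eta)$. This proves the claim.

By Lemma \ref{crossing}, it follows that \emph{the equation is chaotic whenever no branch is trapped}.

\begin{proof}[Proof of Theorem \ref{step}]
If $q$ and $a$ are not both constant, no branch is trapped, by Proposition \ref{escape}. So the equation is chaotic. The assertion involving the integral follows from point 3 of Lemma \ref{crossing}.

If $q$ and $a$ are constant, there is at most one solution in $(0,1)$ homoclinic to $e_i$, up to translations. It can visit a compact set not containing $e_i$ only within a time interval of bounded length. Hence it cannot realize sequences $\omega$ with two distant non-zero entries, and the equation is not chaotic.
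\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $s$ be a point of continuity of $a$. The function $x(t)=u(s+\epsilon t)$ solves \eqref{general} with $q=1$ and weight $a(s+\epsilon t)$. As $\epsilon\to0^+$, this weight converges locally uniformly to the constant $a(s)$. By Lemma \ref{stability}, the solution $X_0$ of the rescaled equation converges to the corresponding solution of the autonomous equation.

If $a(s)>1/2$, Section \ref{sec2} then shows that $L_0^u$ reaches $1$ for small $\epsilon$. Suppose that $a-1/2$ changes sign. By symmetry, for small $\epsilon$ both branches of $e_0$ reach $1$ and both branches of $e_1$ reach $0$. Lemma \ref{crossing} gives $0\to1$ and $1\to0$, and the crossing points are heteroclinic solutions. This proves the last assertion.

For the first assertion we may assume, by Theorem \ref{step}, that $a$ is not a step function. Then it takes infinitely many values at points of continuity. By symmetry, it suffices to show that $L_0^u$ is not trapped for small $\epsilon$. We have just seen this when one of these values exceeds $1/2$. Otherwise there are points of continuity $s_1,s_2$ with
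$$
a_1:=a(s_1)<a_2:=a(s_2)<1/2 .
$$
Suppose that $L_0^u$ is trapped along a sequence $\epsilon_n\to0$. Let $\Lambda_n(s)$ be the set of values $(u(s),\epsilon_nu'(s))$ of the solutions which stay in $[0,1]$ on the whole line. These sets are uniformly bounded. Since the flow preserves area, $|\Lambda_n(s)|$ does not depend on $s$.

A point outside $\overline{D_{a_1}}\cup\{(1,0)\}$ leaves the closed strip under the limit equation at $s_1$. So it is outside $\Lambda_n(s_1)$ for large $n$, and Fatou's lemma gives
$$
\limsup|\Lambda_n(s_1)|\le|D_{a_1}| .
$$
On the other hand, for the limit equation at $s_2$, the solution through any point of $D_{a_2}$ dips below the homoclinic solution. Indeed it is bounded away from $0$, and its maximum is smaller than that of the homoclinic solution. Hence, for large $n$, the solution of the rescaled equation through the same point dips below $X_0$. By Lemma \ref{dip}, almost every point of $D_{a_2}$ belongs to $\Lambda_n(s_2)$ for large $n$. So
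$$
\liminf|\Lambda_n(s_2)|\ge|D_{a_2}|>|D_{a_1}| ,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal W_m$ be the set of weights in $\mathcal W$ for which no branch is trapped for any $\epsilon\in[1/m,m]$. By Lemma \ref{stability} and the compactness of this interval, $\mathcal W_m$ is open.

To see that it is dense, take $a\in\mathcal W$ and a small $\eta>0$. Choose a non-constant periodic step function $\tilde a$ with $|\tilde a-a|\le\eta$. Then choose $a_n\in\mathcal W$ with $|a_n-a|\le2\eta$ and $a_n\to\tilde a$ in $L^1(0,1)$. If infinitely many $a_n$ had a trapped branch for some $\epsilon_n\in[1/m,m]$, then by Lemma \ref{stability} so would $\tilde a$, for a limit point of $(\epsilon_n)$. This contradicts Proposition \ref{escape}. Hence $a_n\in\mathcal W_m$ for large $n$.

By Baire's theorem, $\bigcap_m\mathcal W_m$ is the required set.
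\end{proof}

\begin{remark}
Heteroclinic solutions cannot be added to the conclusion of Theorem \ref{step}. Let $u$ solve \eqref{nagumo} and go from $0$ to $1$. Put $\kappa=1/(\sqrt2\,\epsilon)$ and $E(s)=\exp\big(\kappa\int_0^s(1-2u)\big)$. Then
$$
\big[E\,(u'-\kappa u(1-u))\big]'=2\kappa^2E\,u(1-u)(a-1/2),
$$
and the bracket vanishes at $\pm\infty$. So either $a\equiv1/2$ or $a-1/2$ changes sign.
\end{remark}

\begin{remark}
The proof of Proposition \ref{escape} uses nothing about $e_0$ except its hyperbolicity. Applied to an iterate of $P$, it shows the following for non-constant step coefficients. If two hyperbolic periodic solutions in $[0,1]$ are given, equal or not and of any period, then the unstable manifold of the first has no arc in common with the stable manifold of the second. That is, there are no saddle connections at all.
\end{remark}

\begin{remark}
We point out what is not proved here. Our argument gives no bound on the integer $N$ in Definition \ref{chaos}. For small $\epsilon$, the results of \cite{BDP} contain information that ours do not, since they prescribe the number of oscillations and allow non-periodic switching times. We also do not know whether every non-constant continuous weight is chaotic for every $\epsilon$. By Section \ref{sec3}, a counterexample must have a trapped branch: a one-parameter family of solutions, any two meeting at most once, each joining an equilibrium to a $1$-periodic solution.
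\end{remark}

\section{Appendix: SAP method}

We recall the part of the method of Papini and Zanolin \cite{PZ04a,PZ04b} which is used above; see also \cite{PPZ} and \cite[Appendix]{BDP}.

An \emph{oriented rectangle} is a set $\mathcal R\subset\RR^2$ homeomorphic to a closed square, together with two disjoint compact arcs of its boundary, called its sides. A path \emph{crosses} $\mathcal R$ if it lies in $\mathcal R$ and joins the two sides.

\begin{Definition}
Let $\mathcal R,\mathcal R'$ be oriented rectangles, let $\mathcal H\subset\mathcal R$ be compact, and let $\Psi:\RR^2\to\RR^2$ be continuous. The pair $(\mathcal H,\Psi)$ \emph{stretches} $\mathcal R$ to $\mathcal R'$ if every path crossing $\mathcal R$ has a sub-path in $\mathcal H$ whose image under $\Psi$ crosses $\mathcal R'$.
\end{Definition}

If in addition $(\mathcal H',\Psi')$ stretches $\mathcal R'$ to $\mathcal R''$, it follows from the definition that $(\mathcal H\cap\Psi^{-1}(\mathcal H'),\Psi'\circ\Psi)$ stretches $\mathcal R$ to $\mathcal R''$.

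\begin{Theorem}[\cite{PZ04a,PZ04b}]\label{sap}
Let $\mathcal H_0,\mathcal H_1$ be disjoint compact subsets of an oriented rectangle $\mathcal R$. Assume that both $(\mathcal H_0,\Psi)$ and $(\mathcal H_1,\Psi)$ stretch $\mathcal R$ to itself. Then for every $\omega\in\{0,1\}^\ZZ$ there are points $z_k\in\mathcal H_{\omega_k}$ with $\Psi(z_k)=z_{k+1}$ for all $k\in\ZZ$. If $\omega$ is $\ell$-periodic, the sequence $(z_k)$ can be chosen $\ell$-periodic.
\end{Theorem}

\end{document}
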